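# Linnik-type problems for the Fourier coefficients of cusp forms on $GL_m$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement of results

### 1.1. Linnik's problems

Two theorems of Linnik are the models for this paper. The first bounds the least prime in a reduced class modulo $q$ by a fixed power of $q$. The second [Lin] says that only $O_\varepsilon(1)$ primes $q\le Q$ have least quadratic non-residue larger than $Q^\varepsilon$. We prove analogues of both for the signs of Fourier coefficients of cusp forms on $GL_m$, for every $m\ge3$. Our Linnik constant tends to zero as $m$ grows.

### 1.2. The first sign change for automorphic $L$-functions

Let $\pi$ be an irreducible unitary cuspidal representation of $GL_m(\mathbb A_\mathbb Q)$. Throughout, $\pi$ has trivial central character (see, however, Remark 3.5). Let $N_\pi$ and $Q_\pi$ be its arithmetic and analytic conductors, and write $L(s,\pi)=\sum\lambda_\pi(n)n^{-s}$. For self-contragredient $\pi$, one looks for $n\ll Q_\pi^{\kappa+\varepsilon}$ with $\lambda_\pi(n)<0$, and one expects that $\kappa=0$ is admissible.

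When $m=2$, the convexity bound gives $\kappa=1/2$. For holomorphic forms this was lowered to $29/60$ by Iwaniec, Kohnen and Sengupta [IKS], to $9/20$ by Kowalski, Lau, Soundararajan and Wu [KLSW], and to $3/8$ by Matomäki [Ma]. For Maass forms Qu [Qu] obtained $1/2-\delta$, and Lau, Ng, Tang and Wang [LNTW] obtained $2/5$. These results start from the relation $\lambda_\pi(p)^2=\lambda_\pi(p^2)+1$, which turns non-negativity into the bias $\lambda_\pi(p)\ge1$.

For general $m$, Qu [Qu] proved that $\kappa=m/2$ is admissible, and Liu, Qu and Wu [LQW] reached $\kappa=1$. Here non-negativity produces no bias: the Euler factor $(1-p^{-ms})^{-1}$ has non-negative coefficients and $\lambda_\pi(p)=0$.

A cusp form on $GL_m$ has Fourier coefficients $A_\pi(n_1,\dots,n_{m-1})$, and $\lambda_\pi(n)=A_\pi(n,1,\dots,1)$ is only their first row. Their signs have been studied statistically in [LNRW] and [LNW]. We consider the Linnik-type problem for the whole array of an individual form. All indices are taken coprime to $N_\pi$. If $\pi$ is self-contragredient, the coefficients are real, and "$\notin[0,\infty)$" below means "negative".

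### 1.3. The least prime

Let $P(\pi)$ be the least prime $p\nmid N_\pi$ such that
$$
A_\pi(n_1,\dots,n_{m-1})\notin[0,\infty)\quad\text{for some } n_1,\dots,n_{m-1}\in\{1,p\}.
$$
For $m=2$ this is the least unramified prime with $\lambda_\pi(p)<0$.

**Theorem 5.1.** *Let $m\ge3$. Then*
$$
P(\pi)\ll_{m,\varepsilon}Q_\pi^{\min(1/2+\varepsilon,\;4/m)}.
$$

The proof allows $2.4$ in place of $4$ for large $m$. There is also a version that is uniform in the rank.

**Theorem 5.2.** *There is an absolute constant $C$ such that, for all $m\ge3$,*
$$
P(\pi)\le m^C\exp\big(C\sqrt{\log N_\pi}\big)\,Q_\pi^{5/m}.
$$

In level one, therefore, $P(\pi)$ is bounded by an absolute power of $mQ_\pi^{1/m}$.

### 1.4. Other orderings of the coefficients

One may instead order the coefficients by the product of their indices, or by the determinant of the corresponding Hecke operator.

**Theorem 6.1.** *Let $m\ge3$.*

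(i) *There is a coefficient $A_\pi(n_1,\dots,n_{m-1})\notin[0,\infty)$ with*
$$
n_1n_2\cdots n_{m-1}\ll_{m,\varepsilon}Q_\pi^{\kappa_m+\varepsilon},
$$
*where $\kappa_m<5/14$ for every $m\ge3$, and $\kappa_m\sim1/(4\log m)$ as $m\to\infty$.*

(ii) *There is a coefficient $A_\pi(n_1,\dots,n_{m-1})\notin[0,\infty)$ with*
$$
n_1n_2^2\cdots n_{m-1}^{m-1}\ll_{m,\varepsilon}Q_\pi^{1/2+\varepsilon}.
$$

The best earlier exponent that we know for either ordering, for general $m$, is the exponent $1$ implied by [LQW]. Part (i) goes below the convexity exponent $1/2$ in every rank.

### 1.5. The conjectured bound, with boundedly many exceptions

**Theorem 7.1.** *Let $m\ge3$, $Q\ge3$, $\varepsilon>0$ and $B\ge4$. Then*
$$
\#\{\pi: Q_\pi\le Q,\ P(\pi)>Q^\varepsilon\}\ll_{m,\varepsilon}1,
$$
$$
\#\{\pi: Q_\pi\le Q,\ P(\pi)>(\log Q)^B\}\ll_{m,B}Q^{10^8m^4/B}.
$$

All four theorems are unconditional; in particular the Ramanujan conjecture is not used. They fall short of the expected truth in two respects. We do not remove the exceptions in Theorem 7.1. We also do not improve the known bounds for the first row $\lambda_\pi(n)$ alone, since the coefficient we find may lie elsewhere in the array.

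The main new point is local (Lemma 3.2 and Corollary 3.3): *if all coefficients with indices in $\{1,p\}$ are non-negative, then $\lambda_\pi(p)>m/8$.* The Hecke relations make the coefficients an eigenfunction of a system of particles moving on a line. Non-negativity then bounds the eigenvalue below by that of a free-fermion system. We compare this bias with an upper bound for sums over primes, obtained by a method of Heath-Brown [HB]. This last step is modelled on Li's treatment [Li2] of the least prime that does not split completely in a number field.

## 2. Automorphic $L$-functions: preliminaries

Write $s=\sigma+it$. For $\sigma>1$,
$$
L(s,\pi)=\prod_p\prod_{j=1}^m\Big(1-\frac{\alpha_\pi(p,j)}{p^s}\Big)^{-1},\qquad
-\frac{L'}{L}(s,\pi)=\sum_{n\ge1}\frac{\Lambda(n)a_\pi(n)}{n^s},
$$
where $a_\pi(p^k)=\sum_j\alpha_\pi(p,j)^k$. Both converge absolutely. The function
$$
\Phi(s,\pi)=N_\pi^{s/2}L(s,\pi)\prod_{j=1}^m\Gamma_{\mathbb R}(s+\mu_\pi(j))
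$$
is entire of order one and satisfies the usual functional equation. Its zeros $\rho=\beta+i\gamma$ lie in $0<\beta<1$. The analytic conductor is $Q_\pi=N_\pi\prod_j(3+|\mu_\pi(j)|)$. We quote four results; see [TZ, §2] for a summary of the first two.

**Lemma 2.1** (Luo–Rudnick–Sarnak [LRS], Müller–Speh [MS]). *Put $\theta=\frac12-\frac1{m^2+1}$. For all $p$ and $j$ we have $|\alpha_\pi(p,j)|\le p^\theta$ and $\Re\mu_\pi(j)\ge-\theta$.*

**Lemma 2.2** (Harcos [Ha], Li [Li1]). *For $\sigma\ge1/2$,*
$$
L(s,\pi)\ll_{m,\varepsilon}\big(Q_\pi(2+|t|)^m\big)^{\frac12\max(0,1-\sigma)+\varepsilon}.
$$

**Lemma 2.3** (Soundararajan–Thorner [ST, §3]; see also [IK, Chapter 5]). *For $0<r\le1$ there are $O_m(1+r\log Q_\pi)$ zeros with $|\rho-1|\le r$. For real $t$ there are $O_m(\log(Q_\pi(2+|t|)))$ zeros with $|\gamma-t|\le1$.*

**Lemma 2.4** (Thorner–Zaman [TZ, §1 and Theorem 1.2]). *There are finitely many $\pi$ with $Q_\pi\le Q$. For $Q,T\ge1$ and $0\le\sigma\le1$,*
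$$
\sum_{Q_\pi\le Q}\#\{\rho:\ \beta>\sigma,\ |\gamma|\le T\}\ll_m(QT)^{10^7m^4(1-\sigma)}.
$$

Ramified primes will be handled by the estimate
$$
\sum_{p\mid N}\frac{\log p}{\sqrt p}\ll\sqrt{\log 3N},\tag{2.1}
$$
which follows on splitting the sum at $p=\log3N$.

## 3. Fourier coefficients at an unramified prime

Fix $m\ge3$ and $p\nmid N_\pi$. Write $\alpha_j=\alpha_\pi(p,j)$, and let $e_j$ be the elementary symmetric functions of these numbers. Then $e_1=\lambda_\pi(p)$ and $e_m=1$. Unitarity gives $e_{m-1}=\overline{e_1}$.

For $\mathbf a=(a_1,\dots,a_{m-1})\in\mathbb Z_{\ge0}^{m-1}$ put $|\mathbf a|=\sum a_i$. By Shintani's formula,
$$
S(\mathbf a):=A_\pi(p^{a_1},\dots,p^{a_{m-1}})=s_\nu(\alpha_1,\dots,\alpha_m),
$$
where $s_\nu$ is the Schur polynomial with $\nu_i=a_i+\dots+a_{m-1}$ and $\nu_m=0$. Set $S(\mathbf a)=0$ if some $a_i$ is negative. Let $\mathbf u_1,\dots,\mathbf u_{m-1}$ be the unit vectors, and put $\mathbf u_0=\mathbf u_m=\mathbf 0$. Then $S(\mathbf u_j)=e_j$, and Pieri's rule gives the Hecke relations
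$$
\lambda_\pi(p)S(\mathbf a)=\sum_{i=1}^mS(\mathbf a+\mathbf u_i-\mathbf u_{i-1}),\tag{3.1}
$$
$$
\overline{\lambda_\pi(p)}\,S(\mathbf a)=\sum_{i=1}^mS(\mathbf a-\mathbf u_i+\mathbf u_{i-1}).\tag{3.2}
$$
In particular,
$$
e_1e_j=e_{j+1}+S(\mathbf u_1+\mathbf u_j)\quad(1\le j\le m-1),\qquad
|\lambda_\pi(p)|^2=1+A_\pi(p,1,\dots,1,p).\tag{3.3}
$$

Think of $a_i$ as the number of particles at site $i$. A term of (3.1) moves one particle a step to the right, or creates one at site $1$, or removes one from site $m-1$. The terms of (3.2) are the mirror images of these. Write $\mathbf a\sim\mathbf b$ if $\mathbf a-\mathbf b$ is one of the $2m$ distinct vectors $\pm(\mathbf u_i-\mathbf u_{i-1})$.

We begin with a comparison principle of Perron–Frobenius type.

**Lemma 3.1.** *Let $\Omega\subset\mathbb Z_{\ge0}^{m-1}$ be finite, and let $w:\Omega\to(0,\infty)$ satisfy*
$$
\sum_{\mathbf b\in\Omega,\ \mathbf b\sim\mathbf a}w(\mathbf b)=2r\,w(\mathbf a)\qquad(\mathbf a\in\Omega).
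$$
*Suppose that $S\ge0$ on $\Omega$ and at all neighbours of its points, and that $S$ is not identically zero on $\Omega$. Then $\Re\lambda_\pi(p)\ge r$.*

*Proof.* Add (3.1) and (3.2), and drop the terms outside $\Omega$. For $\mathbf a\in\Omega$ this gives
$$
2\Re\lambda_\pi(p)\,S(\mathbf a)\ge\sum_{\mathbf b\in\Omega,\ \mathbf b\sim\mathbf a}S(\mathbf b).
$$
Multiply by $w(\mathbf a)$ and sum over $\Omega$. Since $\sim$ is symmetric, the right side becomes $2r\sum_\Omega wS$, and $\sum_\Omega wS>0$. $\square$

The next lemma is the key to Theorems 5.1 and 5.2.

**Lemma 3.2.** *Let $\ell$ be an integer with $1\le\ell\le(m-2)/2$. Suppose that $S(\mathbf a)\ge0$ for all $\mathbf a\in\{0,1\}^{m-1}$ with $|\mathbf a|\le\ell+1$. Then*
$$
\lambda_\pi(p)\ge\sum_{k=1}^{\ell}\cos\frac{\pi k}{m-\ell-1}.
$$

*Proof.* We apply Lemma 3.1 to the non-empty set
$$
\Omega=\{\mathbf u_{i_1}+\dots+\mathbf u_{i_\ell}:\ i_1\ge2,\ \ i_{j+1}\ge i_j+2,\ \ i_\ell\le m-2\},
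$$
and check its hypotheses in three steps.

*First step: non-negativity.* In a configuration from $\Omega$ the two end sites are empty, and no two particles are adjacent. Hence no single move can put two particles on one site. Every neighbour with non-negative entries therefore lies in $\{0,1\}^{m-1}$ and has at most $\ell+1$ particles. So $S\ge0$ on $\Omega$ and its neighbours.

*Second step: non-vanishing.* Call $\mathbf a\in\{0,1\}^{m-1}$ *spaced* if $|\mathbf a|\le\ell$, $a_1=0$, and no two particles are adjacent. All points of $\Omega$ are spaced. For spaced $\mathbf a$, every term on the right of (3.1) is non-negative.

Let $\mathbf a\ne\mathbf0$ be spaced, with last particle at site $i$. Then $\mathbf b=\mathbf a-\mathbf u_i+\mathbf u_{i+1}$ is spaced, and (3.1) gives $\lambda_\pi(p)S(\mathbf a)\ge S(\mathbf b)$. Repeating this move, we push all the particles out through site $m-1$ and reach $\mathbf 0$ after $J$ steps, say. As $\lambda_\pi(p)=S(\mathbf u_1)\ge0$, we get $\lambda_\pi(p)^JS(\mathbf a)\ge S(\mathbf0)=1$. Thus $S>0$ on $\Omega$.

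*Third step: the weight.* Put $n=m-\ell-1$ and $x_j=i_j-j$. This identifies $\Omega$ with the set of integer vectors
$$
0<x_1<\dots<x_\ell<n.
$$
Two such vectors are neighbours exactly when they differ by $\pm1$ in one coordinate. Define
$$
w(\mathbf x)=\prod_{j}\sin\frac{\pi x_j}{n}\ \prod_{j<j'}\Big(\cos\frac{\pi x_j}{n}-\cos\frac{\pi x_{j'}}{n}\Big).
$$
This is positive on $\Omega$. It vanishes when $x_1=0$, when $x_\ell=n$, and when $x_j=x_{j+1}$ for some $j$.

Now $\sin k\varphi/\sin\varphi$ is a polynomial of degree $k-1$ in $\cos\varphi$. By Vandermonde's formula, $w$ is therefore a constant multiple of $\det(\sin(\pi kx_j/n))_{j,k\le\ell}$. We apply
$$
\sin\frac{\pi k(x+1)}n+\sin\frac{\pi k(x-1)}n=2\cos\frac{\pi k}n\,\sin\frac{\pi kx}n
$$
to each term of the determinant. It follows that the sum of $w$ over the $2\ell$ lattice neighbours of $\mathbf x$ is $2w(\mathbf x)\sum_{k\le\ell}\cos(\pi k/n)$. The lattice neighbours outside $\Omega$ contribute zero, so Lemma 3.1 applies. $\square$

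**Corollary 3.3.** *Suppose that $S(\mathbf a)\ge0$ for all $\mathbf a\in\{0,1\}^{m-1}$. Then $\lambda_\pi(p)\ge r_m$, where $r_m$ depends only on $m$ and*
$$
r_m\ge1,\qquad r_m>\frac m8,\qquad r_m\ge\frac{2m}{3\pi}-\frac45 .
$$

*Proof.* By (3.3) we have $\lambda_\pi(p)\ge1$, which suffices for $m\le7$. For $m=8$ and $m=9$, Lemma 3.2 with $\ell=2$ gives $1.11\ldots$ and $1.36\ldots$ respectively.

For $m\ge10$ take $\ell=\lfloor(m-1)/3\rfloor$. Then $n=m-\ell-1$ satisfies $|2\ell+1-n|\le1$ and $n\ge2(m-1)/3\ge6$. Hence
$$
\sum_{k=1}^\ell\cos\frac{\pi k}n=\frac{\sin((2\ell+1)\pi/2n)}{2\sin(\pi/2n)}-\frac12
\ge\frac12\cot\frac\pi{2n}-\frac12\ge\frac n\pi-\frac{\pi}{8n}-\frac12\ge\frac{2m}{3\pi}-\frac45 .
$$
The last expression exceeds $m/8$ for $m\ge10$. $\square$

When higher powers of $p$ are allowed, the extremal problem can be solved exactly. For integers $k\ge2$ put $h=m+k-1$ and
$$
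d_m(k)=\frac{\sin(\pi m/h)}{\sin(\pi/h)}=\sum_{j=1}^{m}\cos\frac{\pi(m+1-2j)}h=\sum_{j=1}^{k-1}\cos\frac{\pi(k-2j)}h.\tag{3.4}
$$
The two sums show that $d_m(k)$ is non-decreasing in $k$ and in $m$, and that $d_m(2)=1$. This number is familiar as a Perron–Frobenius eigenvalue in the quantum cohomology of Grassmannians; see Rietsch [Ri]. For $m=2$ it is the bound $2\cos(\pi/(k+1))$ used in [KLSW] and [Ma].

**Lemma 3.4.** *If $S(\mathbf a)\ge0$ whenever $|\mathbf a|\le k$, then $\lambda_\pi(p)\ge d_m(k)$.*

*Proof.* Take $\Omega=\{\mathbf a\in\mathbb Z_{\ge0}^{m-1}:|\mathbf a|\le k-1\}$. It contains $\mathbf0$, and its neighbours have $|\mathbf a|\le k$. Let $w(\mathbf a)$ be the value of $s_\nu$ at the points $\zeta_j=e^{\pi i(m+1-2j)/h}$, $1\le j\le m$. Weyl's formula gives
$$
w(\mathbf a)=\prod_{i<j}\frac{\sin(\pi(\nu_i-\nu_j+j-i)/h)}{\sin(\pi(j-i)/h)}.
$$
The largest of the integers $\nu_i-\nu_j+j-i$ is $|\mathbf a|+m-1$. So $w>0$ on $\Omega$, and $w=0$ when $|\mathbf a|=k$. Moreover $w$ satisfies (3.1) and (3.2) with $\sum\zeta_j=d_m(k)$ in place of $\lambda_\pi(p)$. Lemma 3.1 now applies with $r=d_m(k)$. $\square$

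The parameters $\alpha_j=\zeta_j$ show that Lemma 3.4 is best possible.

**Remark 3.5.** For $m\ge5$, Theorems 5.1 and 5.2 hold for any unitary central character. Section 4 does not use the central character, and the hypothesis of Corollary 3.3 forces $\omega:=e_m=1$, as follows. Unitarity gives $e_{m-j}=\omega\overline{e_j}$, so $\omega=1$ unless $e_1=\dots=e_{m-1}=0$. In that case the Jacobi–Trudi formula gives
$$
S(\mathbf u_1+\mathbf u_{m-1})=-\omega,\qquad S(\mathbf u_1+\mathbf u_2+\mathbf u_{m-2}+\mathbf u_{m-1})=-\omega^2,
$$
and these cannot both be non-negative.

## 4. An upper bound for sums over primes

**Lemma 4.1.** *For $1<\sigma\le3/2$ and real $t$,*
$$
-\Re\frac{L'}L(s,\pi)\le\frac12\log Q_\pi+O\big(m\log(2+|t|)\big),\tag{4.1}
$$
*with an absolute implied constant. Moreover,*
$$
-\Re\frac{L'}L(s,\pi)\le\Big(\frac14+\varepsilon\Big)\log Q_\pi+O_{m,\varepsilon}\big(\log(2+|t|)\big).\tag{4.2}
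$$

*Proof.* The Hadamard product gives $\Re(\Phi'/\Phi)(s,\pi)=\sum_\rho\Re(s-\rho)^{-1}\ge0$; see [IK, Theorem 5.6]. For $\Re z\ge1/2$ we have $\Re(\Gamma_\mathbb R'/\Gamma_\mathbb R)(z)=\frac12\log|z|+O(1)$. With Lemma 2.1, this proves (4.1).

For (4.2) we follow [HB, §3]. Choose $R\in[1/4,1/2]$ such that $L(z,\pi)\ne0$ on $|z-s|=R$. The Jensen-type formula [HB, Lemma 3.2] reads
$$
\Re\frac{L'}L(s,\pi)=\sum_{|\rho-s|<R}\Re\Big(\frac1{s-\rho}-\frac{s-\rho}{R^2}\Big)
+\frac1{\pi R}\int_0^{2\pi}\cos\varphi\,\log|L(s+Re^{i\varphi},\pi)|\,d\varphi .
$$
Each term of the sum is non-negative, because $\sigma>\beta$. It therefore suffices to bound from above
$$
\frac1{\pi R}\int_0^{2\pi}(-\cos\varphi)\log|L(s+Re^{i\varphi},\pi)|\,d\varphi.\tag{4.3}
$$
Write $\tau=\log(2+|t|)$. On the left half of the circle, Lemma 2.2 gives
$$
\log|L|\le\big(\tfrac12R|\cos\varphi|+\varepsilon\big)\log Q_\pi+O(\tau).
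$$
This half contributes at most $(\frac14+3\varepsilon)\log Q_\pi+O(\tau)$ to (4.3).

Let $s'=\sigma'+it'$ lie on the right half, so that $R\cos\varphi<\sigma'-1\le1$. For a suitable $C=C(m,\varepsilon)$, the function $\varepsilon\log Q_\pi+C\tau-\log|L(z,\pi)|$ is harmonic and non-negative on the disc $|z-2-it'|<1$. At the centre, $\log|L|=O_m(1)$. Harnack's inequality gives
$$
-\log|L(s',\pi)|\le\frac{2\varepsilon\log Q_\pi+O(\tau)}{\sigma'-1}\le\frac{2\varepsilon\log Q_\pi+O(\tau)}{R\cos\varphi}.
$$
So the right half contributes at most $32\varepsilon\log Q_\pi+O(\tau)$. Renaming $\varepsilon$ proves (4.2). $\square$

For $y\ge2$ define
$$
T(y)=\Re\sum_{n\le y}\frac{\Lambda(n)a_\pi(n)}n\Big(1-\frac{\log n}{\log y}\Big).
$$

**Lemma 4.2.** *For $y\ge2$ we have, with an absolute implied constant,*
$$
T(y)\le\tfrac12\log Q_\pi+O(m).\tag{4.4}
$$
*We also have*
$$
\sum_{p\le y,\ p\nmid N_\pi}\frac{\Re\lambda_\pi(p)\log p}{p}\Big(1-\frac{\log p}{\log y}\Big)\le\Big(\frac14+\varepsilon\Big)\log Q_\pi+O_{m,\varepsilon}(1).\tag{4.5}
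$$

*Proof.* The Fejér kernel $F(u)=\frac1{2\pi}\big(\frac{\sin(u/2)}{u/2}\big)^2$ is non-negative, and $\int_{\mathbb R} F(u)e^{-iuv}du=\max(0,1-|v|)$. Hence
$$
T(y)=\lim_{\sigma\to1^+}\int_{-\infty}^\infty F(u)\Big\{-\Re\frac{L'}L\Big(\sigma+\frac{iu}{\log y},\pi\Big)\Big\}du .
$$
Since $\int F=1$ and $\int F(u)\log(2+2|u|)\,du<\infty$, Lemma 4.1 gives both (4.4) and
$$
T(y)\le(\tfrac14+\varepsilon)\log Q_\pi+O_{m,\varepsilon}(1).
$$
By Lemma 2.1, the terms $n=p^k$ with $k\ge2$ contribute $O_m(1)$ to $T(y)$. By (2.1), the primes dividing $N_\pi$ contribute $O_m(\sqrt{\log Q_\pi})$. This proves (4.5). $\square$

## 5. The least prime

We use Mertens' estimate in the form
$$
\sum_{y^a<p\le y^b}\frac{\log p}p\Big(1-\frac{\log p}{\log y}\Big)=\log y\int_a^b(1-v)\,dv+O(1)\qquad(0\le a<b\le1).\tag{5.1}
$$
By (2.1), omitting the primes $p\mid N_\pi$ changes the left side by $O(\sqrt{\log3N_\pi})$.

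*Proof of Theorem 5.1.* Let $2\le y<P(\pi)$. By Corollary 3.3, $\lambda_\pi(p)\ge r_m$ for all $p\le y$ with $p\nmid N_\pi$. From (4.5) and (5.1),
$$
\frac{r_m}2\log y\le\Big(\frac14+2\varepsilon\Big)\log Q_\pi+O_{m,\varepsilon}(1).
$$
Hence $P(\pi)\ll_{m,\varepsilon}Q_\pi^{1/(2r_m)+\varepsilon}$ for every $\varepsilon>0$. The theorem follows, since $r_m\ge1$ and $r_m>m/8$. $\square$

*Proof of Theorem 5.2.* By Theorem 5.1 we may assume that $m\ge40000$. All implied constants in this proof are absolute. Let $2\le y<P(\pi)$, and let $p\le y$ with $p\nmid N_\pi$. Corollary 3.3 gives
$$
e_1=\lambda_\pi(p)\ge0.21\,m.
$$

Lemma 2.1 is now too weak for the squares of primes, so we control them by non-negativity. We claim that
$$
a_\pi(p^2)\ge-\frac{p\,\lambda_\pi(p)}{21}\qquad\text{if }p\ge84^2m.\tag{5.2}
$$
All the $e_j$ are non-negative, and (3.3) gives $e_4\le e_1e_3\le e_1^2e_2$. By Newton's identities, $a_\pi(p^2)=e_1^2-2e_2$ and
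$$
a_\pi(p^4)=e_1^4-4e_1^2e_2+4e_1e_3+2e_2^2-4e_4\ge2e_2(e_2-4e_1^2).
$$
If $e_2>8e_1^2$, it follows that $e_2^2\le a_\pi(p^4)\le mp^2$. Then
$$
-a_\pi(p^2)\le2\sqrt m\,p\le mp/100\le pe_1/21.
$$
If $e_2\le8e_1^2$, then
$$
-a_\pi(p^2)\le\min(16e_1^2,\ mp)\le4e_1\sqrt{mp}\le pe_1/21.
$$
This proves (5.2).

By (5.2), for such a prime $p\ge84^2m$ the terms $n=p$ and $n=p^2$ of $T(y)$ together contribute at least
$$
\frac m5\cdot\frac{\log p}p\Big(1-\frac{\log p}{\log y}\Big).
$$
For smaller unramified $p$, the term $n=p$ alone contributes at least this much. For all remaining terms we use $|a_\pi(n)|\le m\sqrt n$. The squares of primes $p<84^2m$ contribute $O(m\log m)$. Cubes and higher powers contribute $O(m)$. Powers of ramified primes contribute $O(m\sqrt{\log3N_\pi})$. Comparing with (4.4) and using (5.1), we obtain
$$
\frac m{10}\log y\le\frac12\log Q_\pi+O\big(m\log m+m\sqrt{\log N_\pi}\big),
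$$
which proves the theorem. $\square$

## 6. The first sign change in other orderings

*Proof of Theorem 6.1.* (i) Let $y\ge2$, and suppose that all coefficients with $n_1\cdots n_{m-1}\le y$ are non-negative. By Lemma 3.4, $\lambda_\pi(p)\ge d_m(k)$ for unramified $p\le y^{1/k}$ and every $k\ge2$. Also $\lambda_\pi(p)\ge0$ for unramified $p\le y$. Put
$$
I_m=\sum_{k\ge2}d_m(k)c_k,\qquad c_k=\int_{1/(k+1)}^{1/k}(1-v)\,dv,\qquad\kappa_m=\frac1{4I_m}.
$$
In (4.5), keep the ranges $y^{1/(k+1)}<p\le y^{1/k}$ with $2\le k\le K$, where $K=K(m,\varepsilon)$ is large. By (5.1),
$$
(I_m-\varepsilon)\log y\le(\tfrac14+2\varepsilon)\log Q_\pi+O_{m,\varepsilon}(1).
$$
This gives the stated bound with exponent $\kappa_m$.

It remains to estimate $I_m$. We have $d_m(k)\ge d_3(k)=1+2\cos(2\pi/(k+2))$. Using $d_3(k)\ge d_3(6)$ for $k\ge6$, we find
$$
I_m\ge\frac7{72}+1.618\cdot\frac{17}{288}+2\cdot\frac{31}{800}+2.246\cdot\frac{49}{1800}+2.414\cdot\frac{11}{72}>0.7.
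$$
Hence $\kappa_m<5/14$. Finally, (3.4) gives $d_m(k)=k-1+O(k^3/m^2)$ for $k\le m$, and $d_m(k)\le m$ for all $k$. Since $c_k=k^{-2}+O(k^{-3})$, we get $I_m=\log m+O(1)$.

(ii) Here we follow the classical argument, as in [Qu, Theorem 3.10]. Suppose that all coefficients with $n_1n_2^2\cdots n_{m-1}^{m-1}\le x$ are non-negative. We may assume that $x\ge Q_\pi^{1/2}$ and that $x$ is large in terms of $m$. Consider
$$
U(x)=\sum_{n\le x,\ (n,N_\pi)=1}\lambda_\pi(n)\Big(\log\frac xn\Big)^m .
$$
By (3.3), $\lambda_\pi(p)\ge1$ for unramified $p\le x^{1/m}$. All terms of $U(x)$ are non-negative. Keeping only the products of $m$ distinct unramified primes $p\le(x/2)^{1/m}$, we get $U(x)\gg_m x(\log x)^{-m}$.

On the line $\sigma=1/2$, removing the Euler factors at $p\mid N_\pi$ costs at most $\prod_{p\mid N_\pi}2^m\ll_{m,\varepsilon}N_\pi^\varepsilon$. Perron's formula and Lemma 2.2 therefore give $U(x)\ll_{m,\varepsilon}x^{1/2}Q_\pi^{1/4+\varepsilon}$. The two bounds together prove (ii). $\square$

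## 7. The exceptional set

*Proof of Theorem 7.1.* By the finiteness statement in Lemma 2.4, we may assume that $Q$ is large. Let $y$ be $Q^\varepsilon$ or $(\log Q)^B$, so that $y\ge(\log Q)^4$, and put $Y=\log y$. Suppose that $Q_\pi\le Q$ and $P(\pi)>y$. We show that $L(s,\pi)$ has a zero close to the line $\sigma=1$.

Fix a smooth function $g\ge0$ supported in $[1/2,1]$ with $\int g=1$, and put $G(z)=\int g(v)e^{zv}dv$. For $\Re z\le0$,
$$
G(z)\ll e^{\Re z/2}(1+|z|)^{-3}.\tag{7.1}
$$
Mellin inversion and a shift of the contour to the left give the explicit formula
$$
\sum_n\frac{\Lambda(n)a_\pi(n)}n\,g\Big(\frac{\log n}Y\Big)
=\frac Y{2\pi i}\int_{(1)}-\frac{L'}L(1+s,\pi)\,G(sY)\,ds
=-Y\sum_\rho G((\rho-1)Y)+O_m(1).
$$
The error term comes from the trivial zeros $-\mu_\pi(j)-2k$, whose real parts are at most $\frac12-2k$.

On the left, higher prime powers contribute $O_m(1)$. Ramified primes contribute $O_m(y^{-1/4}\log Q)=O_m(1)$. At the other primes, $\lambda_\pi(p)\ge1$ by Corollary 3.3. So the real part of the left side is at least $Y-O_m(1)$, and
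$$
\sum_\rho|G((\rho-1)Y)|\ge\frac12.\tag{7.2}
$$

First let $y=Q^\varepsilon$. Suppose that no zero satisfies $|\rho-1|\le K/\log Q$, where $1\le K\le\frac12\log Q$. Divide the zeros into dyadic ranges of $|\rho-1|$. By Lemma 2.3 and (7.1), the sum in (7.2) is
$$
\ll_m Y^{-3}\log Q\,\Big(\frac K{\log Q}\Big)^{-2}=\varepsilon^{-3}K^{-2}.
$$
This contradicts (7.2) if $K=K(m,\varepsilon)$ is large enough. Hence $L(s,\pi)$ has a zero with $|\rho-1|\le K/\log Q$. Lemma 2.4, with $T=1$ and $\sigma=1-2K/\log Q$, bounds the number of such $\pi$ by $O_m(\exp(2\cdot10^7m^4K))$. This is the first assertion.

Now let $y=(\log Q)^B$. Suppose that no zero satisfies $\beta>1-4/B$ and $|\gamma|\le\log Q$. By Lemma 2.3 and (7.1), the sum in (7.2) is
$$
\ll_m y^{-2/B}\log Q+\frac{1}{\log Q}\ll\frac1{\log Q},
$$
which is again a contradiction. Lemma 2.4, with $T=\log Q$ and $\sigma=1-4/B$, now gives the second assertion. $\square$
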